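# A short proof of the Wu–Stute–Zhu theorem on moment estimation in linear mixed models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wu, Stute and Zhu gave estimators of the second, third and fourth moments of the errors and random effects in a linear mixed model. Their main theorem says that these estimators have the same normal limits as the empirical central moments of the unobserved variables. We give one short proof for both components and all orders. Each estimator is an average of a single product, and one perturbation lemma, used twice, removes the estimated regression parameters. For the errors we need fewer hypotheses than the original. For the random effects the printed statement lacks a design condition and is false without it. We supply a condition and show that it is necessary and sufficient for the three assertions to hold together.

## 1. Background and results

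Consider the model
$$y_{ij}=\alpha+x_{ij}'\beta+e_{ij},\qquad e_{ij}=b_i+\varepsilon_{ij},\qquad 1\le i\le n,\quad 1\le j\le l_i,$$
with nonrandom $x_{ij}\in\mathbb R^p$. The $b_i$ are i.i.d., the $\varepsilon_{ij}$ are i.i.d., the two families are independent, and all have mean zero. Write $\bar x_i$ for a group mean and $\bar x=n^{-1}\sum_i\bar x_i$, and likewise for $y$ and $e$. Put
$$N=\sum_i l_i,\qquad \Lambda=\sum_i l_i^{-1},\qquad S=\sum_{i,j}(x_{ij}-\bar x_i)(x_{ij}-\bar x_i)'.$$
The regression estimators and residuals are
$$\hat\beta=S^{-1}\sum_{i,j}(x_{ij}-\bar x_i)(y_{ij}-\bar y_i),\qquad \hat\alpha=\bar y-\bar x'\hat\beta,\qquad \hat e_{ij}=y_{ij}-\hat\alpha-x_{ij}'\hat\beta .$$

Fix $k\ge2$. For $\xi\in\{\varepsilon,b\}$ let $\gamma_{\xi,r}=E\xi^r$ and
$$\psi_\xi(x)=x^k-\gamma_{\xi,k}-k\gamma_{\xi,k-1}x .$$
The variable $\psi_\xi(\xi)$ has mean zero and variance
$$\mu_{\xi,k}=\gamma_{\xi,2k}-\gamma_{\xi,k}^2-2k\gamma_{\xi,k-1}\gamma_{\xi,k+1}+k^2\gamma_{\xi,2}\gamma_{\xi,k-1}^2 .$$
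For an observed i.i.d. sample with $2k$ moments, the binomial theorem gives $\sum_j[(\xi_j-\bar\xi)^k-\gamma_{\xi,k}]=\sum_j\psi_\xi(\xi_j)+O_P(1)$. So $\mu_{\xi,k}$ is the limit variance of the empirical central moment. An estimator attaining it is called efficient in [1].

### Previous results

Building on Cox and Hall [2], Wu, Stute and Zhu [1] defined estimators $\hat\gamma_{\varepsilon,k}$ and $\hat\gamma_{b,k}$ for $k=2,3,4$, recalled in Section 2. They assume $2k$ finite moments and
$$S/N\to\Sigma>0,\quad \Lambda/n\to0,\quad N/n\to\infty,\quad \max_{i,j}|x_{ij}-\bar x_i|=o(\sqrt N),\quad \bar x=O(1).\tag{W}$$
Their main result [1, Theorems 2.2–2.4] asserts that
$$\sqrt N(\hat\gamma_{\varepsilon,k}-\gamma_{\varepsilon,k})\Rightarrow\mathcal N(0,\mu_{\varepsilon,k}),\tag{E$_k$}$$
$$\sqrt n(\hat\gamma_{b,k}-\gamma_{b,k})\Rightarrow\mathcal N(0,\mu_{b,k}).\tag{B$_k$}$$
Their proof expands the six estimators separately and discards remainders term by term, with several estimates only indicated. I know of no other proof.

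Related work concerns other estimators or other properties. Wu and Zhu [3] use orthogonality-based estimators. Li, Chen and Zhu [4] prove consistency of projection-based estimators of all orders. Lyu and Welsh [5] obtain the limits for $k=2$ for likelihood estimators. Ben-Moshe and Genesove [6] give unbiased estimators up to order four in models without covariates.

### What is new

Throughout, $l_i\ge k$ and $S$ is invertible, so that the estimators are defined. The design and group sizes may depend on $n$. Define
$$c_i=S^{-1/2}(\bar x_i-\bar x),\qquad D_k=\sum_i\big(|c_i|^2+|c_i|^k\big).$$

**Theorem.** *Let $k\ge2$ and $E\varepsilon^{2k}+Eb^{2k}<\infty$. For every design, as $n\to\infty$,*
$$N(\hat\gamma_{\varepsilon,k}-\gamma_{\varepsilon,k})=\sum_{i,j}\psi_\varepsilon(\varepsilon_{ij})+O_P(\sqrt n),\tag{1}$$
$$n(\hat\gamma_{b,k}-\gamma_{b,k})=\sum_i\psi_b(b_i)+O_P(1+\sqrt\Lambda+D_k).\tag{2}$$
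*Hence $(\mathrm E_k)$ holds if $N/n\to\infty$, and $(\mathrm B_k)$ holds if $\Lambda=o(n)$ and $D_k=o(\sqrt n)$.*

The main contribution is the proof, in Sections 3 and 4. It makes no distinction between orders and uses only first and second moment bounds and the i.i.d. central limit theorem. It also covers every $k$ and removes all assumptions on the covariates from $(\mathrm E_k)$, apart from invertibility of $S$.

The condition $D_k=o(\sqrt n)$ does not appear in [1], and **it cannot be omitted**. Section 5 proves two facts.

- There is a model satisfying (W), with bounded $b$ and $\varepsilon$, in which $|\hat\gamma_{b,k}|\to\infty$ in probability for $k=2,3,4$.
- Under (W), with eight moments and positive variances, $(\mathrm B_2)$, $(\mathrm B_3)$ and $(\mathrm B_4)$ hold together if and only if $D_4=o(\sqrt n)$.

Thus the Theorem gives the full result of [1] in every nondegenerate model in which that result is true. The condition is mild: under (W), $D_k=O(1)$ as soon as $\sum_i|\bar x_i|^2=O(N)$.

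The tools have classical origins. The brackets below are Tukey's symmetric means [7], handled symbolically as in umbral calculus [8]. The statistic $H_k$ is the classical unbiased estimator of a central moment [9, 10]. Lemma 1 is Hoeffding's orthogonality argument [11]. Lemma 2 is an elementary finite-sample form of the linearization of U-statistics with estimated parameters; compare [12]. Sums over distinct indices also appear in [1]. No result from these papers is assumed.

## 2. The estimators are averages of products

Let $u\in\mathbb R^l$ with $l\ge k$. A monomial $h$ of degree at most $k$ in $X_0,X_1,\dots$ involves at most $k$ indeterminates. Let $\langle h\rangle(u)$ be its average value when these are replaced by coordinates of $u$ with distinct indices, in all possible ways. Extend linearly to polynomials of degree at most $k$, and put
$$P_k=\langle X_1\cdots X_k\rangle,\qquad H_k=\big\langle (X_0-X_1)\cdots(X_0-X_k)\big\rangle .$$
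Write $\hat e_i=(\hat e_{ij})_{j\le l_i}$, and similarly $e_i$ and $\varepsilon_i$. The estimators are
$$\hat\gamma_{\varepsilon,k}=\frac1N\sum_i l_iH_k(\hat e_i),\qquad \hat\gamma_{b,k}=\frac1n\sum_iP_k(\hat e_i).\tag{3}$$

The identity $\langle h\rangle(u+t\mathbf 1)=\langle h(X_0+t,X_1+t,\dots)\rangle(u)$ holds for monomials, hence for all $h$. Therefore
$$H_k(u+t\mathbf 1)=H_k(u),\qquad P_k(u+t\mathbf 1)=t^k+\sum_{r=1}^k\binom kr t^{k-r}P_r(u).\tag{4}$$
Multiplying out the product also gives
$$H_k=\sum_{r=0}^k(-1)^r\binom kr\langle X_0^{k-r}X_1\cdots X_r\rangle .\tag{5}$$

**Agreement with [1].** This paragraph only matches (3) with the printed formulas. Let $s_r=\sum_ju_j^r$ and $(l)_r=l(l-1)\cdots(l-r+1)$. Removing coincident indices gives
$$\begin{aligned}
(l)_2\langle X_0^rX_1\rangle&=s_rs_1-s_{r+1},\qquad\text{so}\quad (l)_2P_2=s_1^2-s_2,\\
(l)_3P_3&=s_1^3-3s_1s_2+2s_3,\\
(l)_3\langle X_0^2X_1X_2\rangle&=s_1^2s_2-2s_1s_3-s_2^2+2s_4,\\
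(l)_4P_4&=s_1^4-6s_1^2s_2+8s_1s_3+3s_2^2-6s_4 .
\end{aligned}$$
Substitution in (5) gives
$$\begin{aligned}
(l)_2H_2&=ls_2-s_1^2,\\
(l)_3H_3&=l^2s_3-3ls_1s_2+2s_1^3,\\
(l)_4H_4&=(l^2-2l+3)(ls_4-4s_1s_3)+6ls_1^2s_2-3s_1^4-3(2l-3)s_2^2 .
\end{aligned}$$
With these expressions, (3) gives exactly the six estimators of [1, Sections 2.2–2.4].

## 3. Two lemmas about one group

**Lemma 1.** *Let $u_1,\dots,u_l$ be i.i.d. Let $f_1(u_1),\dots,f_m(u_1)$ be centered and square integrable, where $1\le m\le l$. The average of $f_1(u_{j_1})\cdots f_m(u_{j_m})$ over distinct indices has mean zero and variance at most $(m/l)^m\prod_rEf_r(u_1)^2$.*

*Proof.* Each product is centered, and products with different index sets are orthogonal. A fraction $\binom lm^{-1}\le(m/l)^m$ of the pairs of products have the same index set. Apply Cauchy–Schwarz to those pairs. ∎

Put $\phi(v)=|v|^2+|v|^k$.

**Lemma 2.** *Let $F=\langle h\rangle$ with $\deg h\le k\le l$. Let $u=(u_1,\dots,u_l)$ be exchangeable with $Eu_1^{2k}<\infty$, and put $\kappa=E\sum_j\partial_jF(u)$. Let $v_1,\dots,v_l$ be nonrandom vectors with mean $\bar v$. There are a random vector $L$ and a random variable $M$, both functions of $u$, such that for all vectors $\tau$ simultaneously*
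$$\big|F(u_1-v_1'\tau,\dots,u_l-v_l'\tau)-F(u)+\kappa\,\bar v'\tau+L'\tau\big|\le(1+|\tau|^k)M .$$
*They satisfy*
$$EL=0,\qquad E|L|^2\le C\Big(|\bar v|^2+\frac1{l^2}\sum_j|v_j|^2\Big),\qquad EM\le\frac Cl\sum_j\phi(v_j),$$
*where $C$ depends only on $h$, $k$ and $Eu_1^{2k}$.*

*Proof.* Rename the indeterminates in each monomial so that $h=h(X_1,\dots,X_k)$. Then $F(u)$ is the average of $h(u_J)$ over $k$-tuples $J$ of distinct indices. Each index lies in a fraction $k/l$ of these tuples.

Expand in powers of $\tau$. For a given $J$, the terms of degrees $2,\dots,k$ are bounded in total by
$$(1+|\tau|^k)\cdot C(1+|u_J|^k)\sum_{j\in J}\phi(v_j).$$
Averaging over $J$ defines $M$ and gives the bound on $EM$.

The linear term is $-l^{-1}\sum_jW_jv_j'\tau$, where $W_j=l\,\partial_jF(u)$. Since $F$ is symmetric, the $W_j$ are exchangeable with mean $\kappa$. Only tuples containing $j$ contribute to $W_j$, so Minkowski's inequality gives $EW_j^2\le C$. Put $L=l^{-1}\sum_j(W_j-\kappa)v_j$ and $\rho=\operatorname{Cov}(W_1,W_2)$. Then
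$$E|L|^2=\rho\,|\bar v|^2+(\operatorname{Var}W_1-\rho)\,l^{-2}\sum_j|v_j|^2.\qquad∎$$

Because the inequality holds for all $\tau$ at once, we may substitute a $\tau$ that depends on the data.

## 4. Proof of the Theorem

Constants $C$ now depend only on $k$, $p$ and the laws of $b$ and $\varepsilon$. Put
$$a_{ij}=S^{-1/2}(x_{ij}-\bar x_i),\qquad T=S^{1/2}(\hat\beta-\beta)=\sum_{i,j}a_{ij}\varepsilon_{ij}.$$
By definition, $\sum_ja_{ij}=0$, $\sum_ic_i=0$ and $\sum_{i,j}a_{ij}a_{ij}'=I$. In particular $|a_{ij}|\le1$ and $\sum_{i,j}|a_{ij}|^2=p$. Both $T$ and $\sqrt n\,\bar e$ have bounded second moments, so they are $O_P(1)$. The residuals are
$$\hat e_{ij}=e_{ij}-\bar e-(c_i+a_{ij})'T .\tag{6}$$

**Errors.** By (4), terms of (6) that are constant within a group do not affect $H_k$. So $H_k(\hat e_i)=H_k\big((\varepsilon_{ij}-a_{ij}'T)_j\big)$. Apply Lemma 2 in each group with
$$F=H_k,\qquad u=\varepsilon_i,\qquad v_j=a_{ij},\qquad \tau=T .$$
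Here $\bar v=0$. Since the groups are independent, both $E|\sum_il_iL_i|^2$ and $E\sum_il_iM_i$ are at most $C\sum_{i,j}|a_{ij}|^2=Cp$. Hence
$$N\hat\gamma_{\varepsilon,k}=\sum_il_iH_k(\varepsilon_i)+O_P(1).$$

In (5), split $X_0^{k-r}$ into its mean $\gamma_{\varepsilon,k-r}$ and a centered part, which is zero when $r=k$. The terms with at most one centered factor add up to $\langle X_0^k\rangle-k\gamma_{\varepsilon,k-1}\langle X_1\rangle$. By Lemma 1, every other term has mean zero and variance at most $C/l_i^2$. Thus
$$l_iH_k(\varepsilon_i)=l_i\gamma_{\varepsilon,k}+\sum_j\psi_\varepsilon(\varepsilon_{ij})+R_i,\qquad ER_i=0,\quad ER_i^2\le C .$$
The $R_i$ are independent, so their sum is $O_P(\sqrt n)$. This proves (1).

**Random effects.** By (6), we may apply Lemma 2 in each group with
$$F=P_k,\qquad u=e_i,\qquad v_{ij}=(n^{-1/2},\,c_i+a_{ij}),\qquad \tau=(\sqrt n\,\bar e,\,T).$$
Here $\kappa=kEP_{k-1}(e_i)=k\gamma_{b,k-1}$ and $\sum_i\bar v_i'\tau=\sum_i\bar e_i$. Both $E|\sum_iL_i|^2$ and $E\sum_iM_i$ are at most
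$$C\sum_il_i^{-1}\sum_j\phi(v_{ij})\le C(1+D_k).$$
Hence
$$n\hat\gamma_{b,k}=\sum_i\big[P_k(e_i)-\kappa\bar e_i\big]+O_P(1+D_k).$$

Apply (4) with $u=\varepsilon_i$ and $t=b_i$. By Lemma 1, each $P_r(\varepsilon_i)$, including $\bar\varepsilon_i=P_1(\varepsilon_i)$, has mean zero and variance at most $C/l_i$. These variables are independent of $b_i$. Thus
$$P_k(e_i)-\kappa\bar e_i=\gamma_{b,k}+\psi_b(b_i)+\tilde R_i,\qquad E\tilde R_i=0,\quad E\tilde R_i^2\le C/l_i .$$
The $\tilde R_i$ are independent, so their sum is $O_P(\sqrt\Lambda)$. This proves (2).

Finally, divide (1) by $\sqrt N$ and (2) by $\sqrt n$, and apply the i.i.d. central limit theorem. ∎

**Remark (the regression estimators).** The proof did not need a limit law for $\hat\beta$. For completeness, here is the preliminary result [1, Theorem 2.1], by the argument given there. Under (W), $\max|a_{ij}|\to0$. The Lindeberg sum for $T$ at level $\eta>0$ is therefore at most
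$$p\,E\big[\varepsilon^2;\ |\varepsilon|>\eta/\max|a_{ij}|\big]\to0 .$$
So $T\Rightarrow G\sim\mathcal N(0,\gamma_{\varepsilon,2}I)$, and $\sqrt N(\hat\beta-\beta)\Rightarrow\mathcal N(0,\gamma_{\varepsilon,2}\Sigma^{-1})$. Also
$$\hat\alpha-\alpha=\bar e-\bar x'(\hat\beta-\beta)=n^{-1}\sum_ib_i+O_P(\sqrt\Lambda/n+N^{-1/2}),$$
so $\sqrt n(\hat\alpha-\alpha)\Rightarrow\mathcal N(0,\gamma_{b,2})$.

## 5. The design condition is necessary

This section is not used in the proof above. It shows that the condition on $D_k$ corrects the statement in [1] and is not a cost of the shorter argument.

### A counterexample to the printed statement

Let $p=1$, and let $b_i$ and $\varepsilon_{ij}$ be independent fair signs. Take
$$l_i=2\lceil\sqrt i\,\rceil+2,\qquad x_{ij}=m_i+(-1)^j,\qquad m_i=\begin{cases}2i,&3\mid i,\\-i,&\text{otherwise.}\end{cases}$$
Then $S=N\asymp n^{3/2}$ and $\Lambda\asymp\sqrt n$. Since $m_{3r-2}+m_{3r-1}+m_{3r}=3$, the mean $\bar x$ is bounded. So (W) holds, and $T\Rightarrow G\sim\mathcal N(0,1)$.

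We have $|\hat\beta-\beta|\le1$, so (6) gives $\hat e_{ij}=-m_iT/\sqrt N+O(1)$, uniformly in $i$ and $j$. Put $\lambda=n/\sqrt N$, which tends to infinity. By (3),
$$\lambda^{-k}\hat\gamma_{b,k}=(-T)^k\,\frac1n\sum_i\Big(\frac{m_i}{n}\Big)^k+o_P(1)\ \Rightarrow\ \frac{2^k+2(-1)^k}{3(k+1)}\,(-G)^k .$$
For $k=2,3,4$ the constant is nonzero, so $|\hat\gamma_{b,k}|\to\infty$ in probability.

The step that fails in [1] is the neglect of the terms containing $(x_{ij}-\bar x)'(\hat\beta-\beta)$. Condition (W) bounds the average of the group means but does not adequately control their spread.

### The exact condition

**Proposition.** *Let $k\in\{2,4\}$. Assume (W), $2k$ finite moments, and $\gamma_{\varepsilon,2},\gamma_{b,2}>0$. Then $(\mathrm B_k)$ holds if and only if $D_k=o(\sqrt n)$.*

Since $D_2,D_3\le2D_4$, this and the Theorem give the equivalence stated in Section 1. No necessity is claimed for $k=3$ taken alone, where contributions of different groups can cancel.

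*Proof.* Sufficiency is part of the Theorem. For necessity, we first identify the term behind $D_k$ in (2). Put
$$Q_n(t)=\sum_{r=2}^k\binom kr\gamma_{b,k-r}\sum_i(-c_i't)^r,\qquad \Gamma=(1+\Lambda+D_{2k-2})^{1/2}.$$
We claim that
$$n(\hat\gamma_{b,k}-\gamma_{b,k})=\sum_i\psi_b(b_i)+Q_n(T)+O_P(\Gamma).\tag{7}$$

Use $v_{ij}$ and $\tau$ from the proof of (2), and write $d_{ij}=v_{ij}'\tau$. The part of $P_k(\hat e_i)$ of degree $r$ in $\tau$ is $(-1)^r\binom kr$ times the average, over distinct indices, of
$$d_{ij_1}\cdots d_{ij_r}\;e_{ij_{r+1}}\cdots e_{ij_k}.$$
Since $E|\sum_iL_i|^2\le C(1+D_2)$, Section 4 shows that the parts with $r=0,1$ sum to $n\gamma_{b,k}+\sum_i\psi_b(b_i)+O_P(\Gamma)$.

For $2\le r<k$, replace the product of the $e$'s by its mean $\gamma_{b,k-r}$. The error in group $i$ is a polynomial in $\tau$. Its coefficients are centered functions of $e_i$ with variance at most $Cl_i^{-1}\sum_j|v_{ij}|^{2r}$. By independence, the total error is $O_P(\Gamma)$.

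For $2\le r\le k$, replace the product of the $d$'s by $(c_i'T)^r$. Here $d_{ij}=c_i'T+\delta_{ij}$ with $\delta_{ij}=\bar e+a_{ij}'T$, and $\sum_il_i^{-1}\sum_j|\delta_{ij}|^s=O_P(1)$ for every $s\ge2$. By Cauchy–Schwarz, the total error is at most
$$C\sum_il_i^{-1}\sum_j\big(|c_i'T|^{r-1}|\delta_{ij}|+|\delta_{ij}|^r\big)=O_P(\Gamma).$$
This proves (7).

Now suppose that $D_k\ge\eta\sqrt n$ along a subsequence, for some $\eta>0$. Along it $\Gamma=o(D_k)$, because $\Lambda=o(n)$ and $D_{2k-2}\le D_k+D_k^{2-2/k}$. For $k=2$ and $k=4$ respectively,
$$Q_n(t)=\sum_i(c_i't)^2,\qquad Q_n(t)=\sum_i\big[6\gamma_{b,2}(c_i't)^2+(c_i't)^4\big].$$
The polynomials $Q_n/D_k$ are therefore nonnegative with bounded coefficients. The sum of their values at the $p$ coordinate vectors is bounded away from zero. So along a further subsequence they converge to a nonzero polynomial $q\ge0$. Since $G$ has a density, $q(G)>0$ almost surely.

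Put $Z_n=n^{-1/2}\sum_i\psi_b(b_i)$. By (7),
$$A_n:=\sqrt n(\hat\gamma_{b,k}-\gamma_{b,k})=Z_n+\frac{D_k}{\sqrt n}Y_n,\qquad Y_n\Rightarrow q(G).$$
By tightness we may assume that $(Z_n,Y_n)\Rightarrow(Z,Y)$, where $Z\sim\mathcal N(0,\mu_{b,k})$ and $Y>0$ almost surely. With probability tending to one, $A_n\ge Z_n+\eta Y_n$. Hence
$$\liminf E\arctan A_n\ \ge\ E\arctan(Z+\eta Y)\ >\ E\arctan Z,$$
so $(\mathrm B_k)$ fails. ∎
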